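\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}{Algorithm}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\one{\mathbf{1}}
\def\T{^{\sf T}}
\def\CC{\mathcal{C}}
\def\EE{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}
\def\RR{\mathcal{R}}
\def\YY{\mathcal{Y}}
\def\eps{\varepsilon}
\def\supp{\operatorname{supp}}

\begin{document}

\begin{center}
{\Large\bf Nullspace embeddings in every dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\begin{abstract}
Call a symmetric matrix ``good'' for a graph $G$ if it has one negative
eigenvalue and its off-diagonal entries are negative on edges and zero
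elsewhere. Lov\'asz and Schrijver showed that if $G$ is $2$-connected and
the largest corank of a good matrix is $2$, then every such matrix of
corank $2$ yields an outerplanar embedding. We extend this to every
$d\ge2$: if $G$ is $d$-connected and its van der Holst--Pendavingh number
is at most $d$, then good matrices have corank at most $d$, and each one
of corank $d$ embeds the complex of nonseparating cliques of $G$ in the
$(d-1)$-sphere, linklessly mod $2$. For $d\le4$ it is enough to assume
that the largest corank is $d$; for every $d\ge6$ it is not. We also
extend the polynomial time algorithm of Lov\'asz and Schrijver's theorem
to dimensions $3$ and $4$.
\end{abstract}

\section{Introduction}

The nullspace of a suitable matrix supported on a graph places the nodes
of the graph on a sphere. We ask when this placement is an embedding, for
spheres of any dimension.

\medskip

{\bf Spectral and topological parameters.} Let $G=(V,E)$ be a connected
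simple graph. We follow the terminology of \cite{LS3}. A {\it $G$-matrix}
is a real symmetric $V\times V$ matrix $M$ with $M_{ij}=0$ for distinct
nonadjacent $i,j$. It is {\it well-signed} if $M_{ij}<0$ for all $ij\in
E$, and {\it good} if it is well-signed and has exactly one negative
eigenvalue. The largest corank of a good $G$-matrix is $\kappa(G)$.
Admitting only matrices with the Strong Arnold Property gives the Colin
de Verdi\`ere number $\mu(G)\le\kappa(G)$ \cite{CdV}.

Van der Holst and Pendavingh \cite{HP} introduced a topological
counterpart $\sigma(G)$, whose definition is recalled in Section
\ref{SEC:SIGMA}. By \cite{CdV,RST,LS1,HP}, for $d\le 4$ we have
\begin{equation}\label{EQ:SMALL}
\sigma(G)\le d\ \Leftrightarrow\ \mu(G)\le d,
\end{equation}
and for $d=2,3,4$ these conditions describe the outerplanar, planar and
linklessly embeddable graphs. Kalu\v{z}a and Tancer \cite{KT} proved that
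$\mu(G)\le\sigma(G)$ for all graphs.

\medskip

{\bf Nullspace representations.} Let $M$ have corank $d$, and let the
rows of the matrix $U$ form a basis of $\ker(M)$. The columns
$u_i\in\R^d$ $(i\in V)$ of $U$ form the {\it nullspace representation}
defined by $M$. It is {\it normalized} by projecting it radially to the
unit sphere $\Sp^{d-1}$; edges are then drawn as shortest arcs.

The main theorem of Lov\'asz and Schrijver \cite{LS3} says that if $G$ is
$2$-connected and $\kappa(G)=2$, then every good matrix with corank $2$
gives an outerplanar embedding in this way (with edges drawn as chords).
Their proof gives a polynomial time algorithm that finds this embedding
or a good matrix with corank $3$. For $3$-connected graphs with
$\kappa(G)=3$ one gets an embedding in $\Sp^2$ \cite{LS2}, and after
scaling a convex polytope \cite{L}. The paper \cite{LS3} asks for an
algorithmic version in dimension $3$, and both \cite{LS3} and \cite{SS}
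ask what happens in dimension $4$.

To treat all dimensions together, we draw cliques as well as edges. For a
$d$-connected graph $G$, let $\Delta=\Delta_d(G)$ consist of the cliques
$T$ with $|T|\le d$ for which $G-T$ is connected. This is a simplicial
complex containing every clique with fewer than $d$ nodes. So it contains
$G$ if $d\ge3$. We prove the following.
\begin{enumerate}
\item[(A)] Let $d\ge2$, and let $G$ be $d$-connected with $\sigma(G)\le
    d$. Then $\kappa(G)\le d$, and the normalized nullspace
    representation defined by any good matrix with corank $d$ embeds
    $\Delta$ in $\Sp^{d-1}$, linklessly mod $2$ (Theorem
    \ref{THM:MAIN}).
\item[(B)] For $d\le4$ the hypothesis $\sigma(G)\le d$ can be replaced by
    $\kappa(G)=d$. For every $d\ge6$ it cannot: even $G$ itself may fail
    to be embedded (Corollary \ref{COR:SMALL} and Theorem
    \ref{THM:COUNTER}).
\item[(C)] For every fixed $d\ge2$, a good matrix with corank $d$ can be
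    found in polynomial time whenever $\mu(G)\ge d$. This gives
    algorithms for dimensions $3$ and $4$ (Section \ref{SEC:ALG}).
\end{enumerate}
The case $d=2$ of (A) is the embedding theorem of \cite{LS3}. The bound
$\kappa(G)\le d$ in (A) was known for $d\le4$ \cite{H,LS1}. The
connectivity assumption is best possible for every $d$ (Remark
\ref{REM:CONN}).

Two limitations should be stated. We do not decide whether the
replacement in (B) is possible for $d=5$. Also, we control linking
numbers only modulo $2$, so for $d=4$ we do not obtain the flatness asked
for in \cite{SS}.

\medskip

{\bf Pairs of connected sets.} We map the unit sphere of $\ker(M)$ to the
poset of pairs of disjoint connected sets of nodes, by enlarging the
positive and negative supports. This idea goes back to \cite{LS1} and was
developed in \cite{HP,KT}, where it is used to bound the corank. Here we
show that a self-intersection of $\Delta$, or an odd link, makes this
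sphere null-homologous, which forces $\sigma(G)>d$. The connectivity of
$G$ enters through Lemma \ref{LEM:ROOTED}.

\section{$G$-matrices}

\subsection{Nullspace representations}

A set of nodes is {\it connected} if it is nonempty and induces a
connected subgraph. By $N(Y)$ we denote the set of nodes outside $Y$ with
a neighbor in $Y$. For $x\in\R^V$, put $\supp^+(x)=\{i:x_i>0\}$ and
$\supp^-(x)=\{i:x_i<0\}$. The unit vectors of $\R^V$ are $e_i$.

By the Perron--Frobenius theorem, the smallest eigenvalue of a
well-signed matrix of a connected graph is simple and has an eigenvector
$\pi>0$. So a well-signed matrix with corank at least $2$ is good as soon
as it has at most one negative eigenvalue.

\begin{lemma}\label{LEM:LOWER}
If there is a good $G$-matrix with corank larger than $d\ge2$, then there
is one with corank $d$ whose nullspace representation has $u_i=0$ for
some node $i$.
\end{lemma}

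\begin{proof}
Let $M$ be good with corank larger than $d$, and choose $i$ with
$u_i\ne0$. Then $e_i$ is not in the range of $M$, so
$\ker(M+e_ie_i\T)=\{x\in\ker(M):x_i=0\}$. The new matrix is good and its
corank is smaller by one. Repeat until the corank is $d$.
\end{proof}

\subsection{$G$-matrices and sign patterns}

Let $M$ be good. The {\it pattern} of a nonzero $x\in\ker(M)$ is the pair
$X=(X^+,X^-)=(\supp^+(x),\supp^-(x))$. Let $p$ and $q$ be the numbers of
components induced by $X^+$ and $X^-$. Put
\[
Z=V\setminus(X^+\cup X^-),\qquad S=N(X^+\cup X^-),
\]
and let $r(X)\ge1$ be the dimension of the space of vectors in $\ker(M)$
that vanish on $Z$. The next lemma is essentially known \cite{H,HLS}.

\begin{lemma}\label{LEM:SUPP}
{\rm(a)} We have $p,q\ge1$, and each node of $S$ has neighbors both in
$X^+$ and in $X^-$.

{\rm(b)} If $p+q\ge3$, then each of the $p+q$ components $C$ satisfies
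$N(C)=S$, and $r(X)\ge p+q-1$.
\end{lemma}

\begin{proof}
Part (a) follows from $\pi\T x=0$ and $Mx=0$. For a component $C$, let
$y_C$ agree with $|x|$ on $C$ and vanish elsewhere. As $Mx=0$, the vector
$My_C$ is nonpositive on $C$, and it vanishes on $C$ if and only if no
edge joins $C$ to the support of the opposite sign. Outside $C$, it is
nonzero exactly on $N(C)$.

Suppose that no edge joins the distinct components $C$ and $C'$. Choose
$\lambda>0$ so that $y=y_C-\lambda y_{C'}$ is orthogonal to $\pi$. Then
\[
0\le y\T My=y_C\T My_C+\lambda^2y_{C'}\T My_{C'}\le0 .
\]
Since $M$ is positive semidefinite on $\pi^\perp$, we get $My=0$. Both
terms vanish, so neither component has an edge to the opposite support,
and $My_C=\lambda My_{C'}$ gives $N(C)=N(C')$.

If, say, $p\ge2$, this applies to any two components of $X^+$. So there
is no edge between $X^+$ and $X^-$, and the argument applies to any two
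of the $p+q$ components. The vectors $y$ so obtained span a space of
dimension $p+q-1$.
\end{proof}

\section{Pairs of connected sets}

\subsection{Topological tools}

All homology is taken mod $2$. A space is {\it $k$-acyclic} if it is
nonempty and its reduced homology vanishes in dimensions at most $k$.
Pairs of sets are ordered by inclusion in both coordinates. We identify a
poset with its order complex; for upward closed subsets this respects
unions and intersections. We use three standard facts (see \cite{Bj}).

\begin{itemize}
\item[(T1)] An idempotent order-preserving map $f$ of a poset to itself
    with $f(P)\le P$ for all $P$ is a deformation retraction onto its
    image. A poset with a least or a greatest element is contractible.
\item[(T2)] A finite union of subcomplexes is contractible if the
    intersection of every nonempty subfamily is contractible.
\item[(T3)] Assign to each simplex $s$ of a finite complex a subspace
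    $Y_s$ of a space $Y$, with $Y_{s'}\subseteq Y_s$ for $s'\subseteq
    s$. A map, or an augmentation-preserving chain map, is {\it carried}
    if it sends each $s$ into $Y_s$. If each $Y_s$ is $(\dim
    s-1)$-connected, then a carried map exists; it can be chosen
    equivariant if the assignment respects free involutions on the
    complex and on $Y$. If each $Y_s$ is $(\dim s-1)$-acyclic, then a
    carried chain map exists. If each $Y_s$ is $(\dim s)$-acyclic, then
    any two carried chain maps are chain homotopic.
\end{itemize}

\subsection{The parameter $\sigma$}\label{SEC:SIGMA}

A {\it closure} of $G$ is a cell complex $\CC$ with $1$-skeleton $G$ such
that for each connected set $A$, the subcomplex $\CC[A]$ induced by $A$
is contractible. A map $\CC\to\R^k$ in general position is {\it even} if
any two cells without a common node, with dimensions adding up to $k$,
cross an even number of times. Then $\sigma(G)$ is the least $k$ for
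which the closures of $G$ admit even maps to $\R^k$ \cite{HP}.

Let $\PP$ be the poset of pairs $(A,B)$ of disjoint connected subsets of
$V$. Interchanging $A$ and $B$ is a free involution of $\PP$. We use
$\sigma$ only through the following lemma.

\begin{lemma}\label{LEM:BORSUK}
Let $d\ge2$ and $\sigma(G)\le d$. Then every equivariant map
$\phi:\Sp^{d-1}\to\PP$ satisfies $\phi_*[\Sp^{d-1}]\ne0$ in
$H_{d-1}(\PP)$.
\end{lemma}

\begin{proof}
For a space $Y$ with a free involution, let $w\in H^1(Y/{\pm})$ be the
class of the double cover. Let $D$ be the deleted product of a closure
$\CC$, that is, the union of the products of two cells without a common
node. The crossing parities of a map $\CC\to\R^k$ form a cocycle on
$D/{\pm}$, the mod $2$ van Kampen obstruction, which represents $w^k$
(see \cite{Me}). So $w^d=0$ for $D$. By (T3), the contractible spaces
$\CC[A]\times\CC[B]$ carry an equivariant map $\PP\to D$. Hence $w^d=0$
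for $\PP$.

By the exact Gysin sequence
\[
H^{d-1}(\PP)\xrightarrow{\ \tau\ }H^{d-1}(\PP/{\pm})
\xrightarrow{\ \cup w\ }H^d(\PP/{\pm}),
\]
we have $w^{d-1}=\tau(\xi)$ for some $\xi$. By naturality,
$\tau(\phi^*\xi)$ is the class $w^{d-1}$ of the projective space
$\Sp^{d-1}/{\pm}$, which is nonzero. So $\phi^*\xi\ne0$.
\end{proof}

From now on $d\ge2$, the graph $G$ is $d$-connected, and
$\Delta=\Delta_d(G)$; we count the empty set as a member of $\Delta$. For
disjoint $T_1,T_2\in\Delta$, not both empty, put
\[
\QQ(T_1,T_2)=\{(A,B)\in\PP:\ A\cap T_1\ne\emptyset\ \text{ or }\
B\cap T_2\ne\emptyset\}.
\]

\begin{lemma}\label{LEM:Q}
The poset $\QQ(T_1,T_2)$ is contractible.
\end{lemma}

\begin{proof}
It is the union of the upward closed sets given by the conditions $i\in
A$ $(i\in T_1)$ and $j\in B$ $(j\in T_2)$. An intersection of these has
the form $\{(A,B):T\subseteq A,\ T'\subseteq B\}$ with $T\subseteq T_1$
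and $T'\subseteq T_2$, not both empty. If both are nonempty, then
$(T,T')$ is its least element. If, say, $T'=\emptyset$, then
$(A,B)\mapsto(T,B)$ retracts it onto a poset with greatest element
$(T,V\setminus T)$. Now apply (T1) and (T2).
\end{proof}

\subsection{Rooted pairs}

Let $H$ be a graph on a node set $Z$, and let $S\subseteq Z$ be such that
\begin{equation}\label{EQ:EXPAND}
|N_H(Y)|\ge d\qquad\text{for every nonempty }Y\subseteq Z\setminus S.
\end{equation}
Let $\RR$ be the poset of pairs $(A,B)$ of disjoint, possibly empty
subsets of $Z$ such that every component of $H[A]$ and of $H[B]$ meets
$S$. For a nonempty clique $T$ of $H$, let $\RR^+(T)$ and $\RR^-(T)$
consist of the pairs in $\RR$ with $A\cap T\ne\emptyset$ and with $B\cap
T\ne\emptyset$, respectively.

\begin{lemma}\label{LEM:ROOTED}
{\rm(a)} The posets $\RR^+(T)$ and $\RR^-(T)$ are contractible.

{\rm(b)} Let $T_1,T_2$ be nonempty cliques that are disjoint or satisfy
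$|T_1\cup T_2|\ge d$. Then $\RR^+(T_1)\cup\RR^-(T_2)$ is $(d-2)$-acyclic,
and $\RR^+(T_1)\cap\RR^-(T_2)$ is $(d-3)$-acyclic.
\end{lemma}

\begin{proof}
(a) By \eqref{EQ:EXPAND}, every component of $H$ meets $S$. So
$(A,B)\mapsto(A,\emptyset)$ retracts $\RR^+(T)$ onto a poset with
greatest element $(Z,\emptyset)$. The other case is symmetric.

(b) Let $\EE$ be the poset of pairs $(A,B)$ of disjoint subsets of $Z$
such that $A$ is empty or is connected and meets $T_1$, and $B$ is empty
or is connected and meets $T_2$. It is contractible, with least element
$(\emptyset,\emptyset)$. Let $\EE_S$ consist of the pairs in $\EE$ for
which $A\cup B$ meets $S$.

Both $\RR^+(T_1)\cup\RR^-(T_2)$ and $\EE_S$ retract by (T1) onto
$\EE_S\cap\RR$. For the first, keep only the component of $A$ meeting
$T_1$ and the component of $B$ meeting $T_2$; there is at most one of
each, since the $T_i$ are cliques. For the second, replace a set that
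misses $S$ by $\emptyset$. So we have to show that $\EE_S$ is
$(d-2)$-acyclic.

Take $P=(A,B)\in\EE\setminus\EE_S$. Put $N_1=N_H(A)\setminus B$ if
$A\ne\emptyset$, and $N_1=T_1\setminus B$ otherwise. Define $N_2$
symmetrically. If $(A',B')>P$ in $\EE$, then $A'$ meets $N_1$ or $B'$
meets $N_2$. Hence
\[
(A',B')\mapsto\bigl(A\cup(A'\cap N_1),\ B\cup(B'\cap N_2)\bigr)
\]
is a retraction of $\EE_{>P}$. An element of its image is given by adding
some nodes of $N_1$ to $A$ and some other nodes of $N_2$ to $B$, at least
one node in all. So the image is the face poset of a join of $|N_1\cup
N_2|$ factors: two points for each node in $N_1\cap N_2$, and one point
for each other node.

If $P\ne(\emptyset,\emptyset)$, then $N_1\cup N_2\supseteq N_H(A\cup B)$,
so there are at least $d$ factors by \eqref{EQ:EXPAND}. If
$P=(\emptyset,\emptyset)$, then the join is a simplex or has $|T_1\cup
T_2|\ge d$ factors. In all cases $\EE_{>P}$ is $(d-2)$-acyclic.

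Now delete the elements of $\EE\setminus\EE_S$ from $\EE$ one by one,
always choosing a minimal one. Each step deletes a vertex whose link
$\EE_{>P}$ is $(d-2)$-acyclic. By the Mayer--Vietoris sequence, the
complex stays $(d-2)$-acyclic. This proves the assertion on the union.
The assertion on the intersection follows from it, from (a), and from the
Mayer--Vietoris sequence.
\end{proof}

\section{$d$-dimensional nullspace representations}

\subsection{Mapping the nullspace}

Let $M$ be a good $G$-matrix with corank $d$, and let $\LL$ be the poset
of patterns of nonzero vectors in $\ker(M)$. This is the face poset of
the decomposition of the unit sphere of $\ker(M)$ by the coordinate
hyperplanes. So $\LL$ is a centrally symmetric triangulation of
$\Sp^{d-1}$. The cell of $X$ has dimension $r(X)-1$, and therefore
\begin{equation}\label{EQ:DIM}
\text{a chain in $\LL$ with least element $X$ has dimension at most }
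d-r(X).
\end{equation}
For $X\in\LL$, put $\PP_X=\{(A,B)\in\PP:X^+\subseteq A,\ X^-\subseteq
B\}$.

Fix $X$, and let $p,q,Z,S$ be as in Lemma \ref{LEM:SUPP}. Let $H$ arise
from $G[Z]$ by making $S$ a clique. If $Y\subseteq Z\setminus S$ is
nonempty, then $N(Y)\subseteq Z$ separates $Y$ from $X^+$ in $G$; so
\eqref{EQ:EXPAND} holds. The added edges do not affect the poset $\RR$.
By Lemma \ref{LEM:SUPP}, intersecting both sets with $Z$ identifies
\begin{equation}\label{EQ:IDENT}
\PP_X=\{(A,B)\in\RR:\ A\cap S\ne\emptyset\text{ if }p\ge2,\ \
B\cap S\ne\emptyset\text{ if }q\ge2\}.
\end{equation}
If $p+q\ge3$, then $S$ disconnects $G$, and so $|S|\ge d$.

\begin{lemma}\label{LEM:CARRIER}
The poset $\PP_X$ is $(d-r(X))$-connected.
\end{lemma}

\begin{proof}
If $p=q=1$, then $X$ is its least element. If exactly one of $p,q$
exceeds $1$, it is contractible by \eqref{EQ:IDENT} and Lemma
\ref{LEM:ROOTED}(a). If $p,q\ge2$, then $(A,B)\mapsto(A\cap S,B\cap S)$
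retracts it onto the poset of pairs of disjoint nonempty subsets of $S$.
These are the sign patterns of the hyperplane $\one^\perp$ in $\R^S$, so
they form a sphere of dimension $|S|-2$. This sphere is
$(d-3)$-connected, and $r(X)\ge3$ by Lemma \ref{LEM:SUPP}(b).
\end{proof}

Assign to a chain in $\LL$ with least element $X$ the space $\PP_X$. By
\eqref{EQ:DIM}, Lemma \ref{LEM:CARRIER} and (T3), this assignment carries
an equivariant map
\begin{equation}\label{EQ:PHI}
\phi:\LL\to\PP .
\end{equation}

\begin{lemma}\label{LEM:PUSH}
Suppose that $z\ne0$ satisfies $Uz=0$, and that $T_1=\supp^+(z)$ and
$T_2=\supp^-(z)$ belong to $\Delta$. Then $\PP_X\cap\QQ(T_1,T_2)$ is
$(d-r(X)-1)$-acyclic for every $X\in\LL$.
\end{lemma}

\begin{proof}
Let $x\in\ker(M)$ have pattern $X$; then $z\T x=0$. If $x$ does not
vanish on $T_1\cup T_2$, then $z_ix_i>0$ for some $i$. In this case
$\PP_X\subseteq\QQ(T_1,T_2)$, and Lemma \ref{LEM:CARRIER} applies.

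So assume $T_1\cup T_2\subseteq Z$. By \eqref{EQ:IDENT}, our poset is
$\YY_1\cup\YY_2$, where
\[
\YY_1=\begin{cases}\RR^+(T_1)&(q=1),\\
\RR^+(T_1)\cap\RR^-(S)&(q\ge2),\end{cases}
\qquad
\YY_2=\begin{cases}\RR^-(T_2)&(p=1),\\
\RR^+(S)\cap\RR^-(T_2)&(p\ge2),\end{cases}
\]
and $\YY_i$ is omitted if $T_i=\emptyset$. If $p=q=1$, then the union is
$(d-2)$-acyclic by Lemma \ref{LEM:ROOTED}, as required.

If $p+q\ge3$, then $r(X)\ge2$ and $|S|\ge d$. By Lemma \ref{LEM:ROOTED},
each $\YY_i$ that is present is $(d-3)$-acyclic. If both are present, so
is $\YY_1\cap\YY_2=\RR^+(T_1)\cap\RR^-(T_2)$. By the Mayer--Vietoris
sequence, the union is $(d-3)$-acyclic.
\end{proof}

\subsection{Linkless nullspace embeddings}

The normalized nullspace representation extends to $\Delta$ by sending
the point with barycentric coordinates $y$ to $Uy/\|Uy\|$, provided that
$Uy$ never vanishes. We call an embedding of $\Delta$ in $\Sp^{d-1}$ {\it
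linkless mod $2$} if the following holds for any two disjoint connected
sets $A,B\subseteq V$: any reduced cycles in $\Delta[A]$ and $\Delta[B]$,
of nonnegative dimensions adding up to $d-2$, have even linking number.

\begin{theorem}\label{THM:MAIN}
Let $d\ge2$, and let $G$ be a $d$-connected graph with $\sigma(G)\le d$.
Then $\kappa(G)\le d$. The normalized nullspace representation defined by
any good $G$-matrix with corank $d$ is an embedding of $\Delta_d(G)$ in
$\Sp^{d-1}$, and it is linkless mod $2$.
\end{theorem}

\begin{proof}
Let $M$ be good with corank $d$, and let $\phi$ be as in \eqref{EQ:PHI}.
By Lemma \ref{LEM:BORSUK}, $\phi_*[\LL]\ne0$.

\begin{claim}\label{CL:DEP}
If $z\ne0$ and $\supp^+(z),\supp^-(z)\in\Delta$, then $Uz\ne0$.
\end{claim}

Suppose $Uz=0$, and put $\QQ=\QQ(\supp^+(z),\supp^-(z))$. By
\eqref{EQ:DIM}, Lemma \ref{LEM:PUSH} and (T3), the spaces $\PP_X\cap\QQ$
carry a chain map $\psi$ on $\LL$. Both $\psi$ and $\phi$ are carried by
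the spaces $\PP_X$, so they are chain homotopic by Lemma
\ref{LEM:CARRIER}. But $\psi$ takes its values in $\QQ$, which is
contractible by Lemma \ref{LEM:Q}. So $\phi_*[\LL]=0$, a contradiction.

\medskip

Applying Claim \ref{CL:DEP} to $z=e_i$ shows that $u_i\ne0$ for every
good matrix with corank $d$. By Lemma \ref{LEM:LOWER}, $\kappa(G)\le d$.
Next, let $y,y'$ be points of $\Delta$. Claim \ref{CL:DEP} gives
$Uy\ne0$. If $Uy=\lambda Uy'$ with $\lambda>0$, then Claim \ref{CL:DEP}
applied to $z=y-\lambda y'$ gives $z=0$, and so $y=y'$. Thus $\Delta$ is
embedded.

It remains to consider linking. Let $A_0,B_0$ be disjoint connected sets.
Realize the join $J=\Delta[A_0]*\Delta[B_0]$ as the set of vectors $z$
with $\|z\|_1=1$, $\supp^+(z)\in\Delta[A_0]$ and
$\supp^-(z)\in\Delta[B_0]$. Realize $\LL$ as a star-shaped sphere in
$\ker(M)$, by choosing a unit vector $x^X$ with pattern $X$ for each $X$,
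with opposite vectors for opposite patterns. We may take the rows of $U$
orthonormal; then $U\T Uz$ is the orthogonal projection of $z$ to
$\ker(M)$. For $z\in J$ this projection is nonzero by Claim \ref{CL:DEP}.
Let $g(z)$ be its radial image in $\LL$.

\begin{claim}\label{CL:LINK}
The map $\phi\circ g:J\to\PP$ is zero on reduced homology.
\end{claim}

We have $z\T g(z)>0$, so by compactness $z\T g(z)\ge\eps$ on $J$ for some
$\eps\in(0,1]$. A point of $\LL$ is a distribution of unit weight on a
chain. Let $\theta:\LL\to\LL$ keep the topmost $\eps$ of this weight and
rescale it to total weight $1$. Letting $\eps$ grow to $1$ shows that
$\theta$ is homotopic to the identity.

Take $z\in J$, and put $T_1=\supp^+(z)$ and $T_2=\supp^-(z)$. Call a
pattern $X$ {\it active} if $X^+$ meets $T_1$ or $X^-$ meets $T_2$. The
active patterns form an upward closed set. We have $z\T x^X\le1$ for all
$X$, and $z\T x^X\le0$ if $X$ is not active. So the active patterns have
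total weight at least $\eps$ in $g(z)$, and $\theta(g(z))$ lies on a
chain of active patterns. Hence $\phi(\theta(g(z)))\in\QQ(T_1,T_2)$.

Thus $\phi\circ\theta\circ g$ is carried by the contractible spaces
$\QQ(T_1,T_2)$. So is the constant map with value $(A_0,B_0)$. Now (T3)
proves Claim \ref{CL:LINK}.

\medskip

The linking number $\ell$ of cycles $\alpha$ in $\Delta[A_0]$ and $\beta$
in $\Delta[B_0]$ is the degree of $g$ on the $(d-1)$-cycle
$\alpha*\beta$. By Claim \ref{CL:LINK}, $\ell\,\phi_*[\LL]=0$. So $\ell$
is even.
\end{proof}

\begin{corollary}\label{COR:SMALL}
If $d\in\{2,3,4\}$ and $G$ is $d$-connected with $\kappa(G)=d$, then the
conclusion of Theorem \ref{THM:MAIN} holds.
\end{corollary}

\begin{proof}
We have $\mu(G)\le d$, so $\sigma(G)\le d$ by \eqref{EQ:SMALL}.
\end{proof}

For $d=2$, the corollary places the nodes at distinct points of a circle,
and says that the ends of two disjoint edges never alternate on it. So
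drawing the edges as chords gives an outerplanar embedding, as in
\cite{LS3}.

\begin{remark}\label{REM:CONN}
It is not enough that $G$ be $(d-1)$-connected. Glue two copies of
$K_{d+1}$ along a clique $T$ of size $d-1$. The resulting graph is a
subgraph of the join of $K_{d-1}$ and a path, so it has $\sigma\le d$
\cite{HP}. Let $y$ and $t$ be the incidence vectors of the first copy and
of $T$, and let $i,j$ be the two remaining nodes. Then
\[
-3yy\T+(e_i-t)(e_i-t)\T+(e_j-t)(e_j-t)\T+(e_i-e_j)(e_i-e_j)\T
\]
is good with corank $d$, and $u_i=u_j$.
\end{remark}

\subsection{The hypothesis $\kappa(G)=d$}

We show that Corollary \ref{COR:SMALL} fails for all $d\ge6$. We use two
results on a $3$-connected planar graph $F$.
\begin{itemize}
\item[(P1)] Good $F$-matrices have corank at most $3$ \cite{H}. If the
    corank is $3$, then suitable positive multiples of the $u_i$ are the
    vertices of a convex polytope with skeleton $F$ and with the origin
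    in its interior \cite{L}.
\item[(P2)] Conversely, take such a polytope with vertices $u_i$. If the
    facets at the edge $ij$ lie in the planes $w\T x=1$ and $w'{}\T x=1$,
    put $B_{ij}=-\|w-w'\|/\|u_i\times u_j\|$. Then the diagonal entries
    can be chosen so that $UB=0$, and $B$ is a good $F$-matrix with
    corank $3$ \cite{L}.
\end{itemize}

Let $F$ be the square antiprism. Its nodes are $a_j,b_j$, with indices
mod $4$, and its edges are $a_ja_{j+1}$, $b_jb_{j+1}$, $a_jb_j$ and
$a_jb_{j+1}$. It is planar and $4$-connected. For $d\ge6$, let $G_d$
arise from $F$ by adding a clique $k_1,\dots,k_{d-2}$, and joining $k_j$
to all nodes of
\[
N_j=\{a_{j-1},a_j,b_j,b_{j+1}\}\quad(j\le4),\qquad
N_j=V(F)\quad(j\ge5).
\]

\begin{theorem}\label{THM:COUNTER}
For every $d\ge6$, the graph $G_d$ is $d$-connected and $\kappa(G_d)=d$.
There is a good $G_d$-matrix with corank $d$ whose nullspace
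representation satisfies $u_{k_2}=u_{a_2}+u_{b_2}$, and so does not embed
$G_d$ in $\Sp^{d-1}$.
\end{theorem}

\begin{proof}
Suppose that deleting a set $W$ splits $G_6$ into two nonempty parts with
no edge between them. One part lies in $F$. If the other part meets $F$,
then $W$ contains at least four nodes of $F$, and also the two neighbors
$k_j$ of any node of the first part. Otherwise the second part consists
of $1$, $2$, $3$ or $4$ nodes $k_j$, which have at least $7$, $8$, $9$ or
$8$ neighbors. So $G_6$ is $6$-connected. Each further node $k_j$ is
adjacent to all other nodes, so $G_d$ is $d$-connected.

\begin{claim}\label{CL:UPPER}
$\kappa(G_d)\le d$.
\end{claim}

Let $M$ be good with corank at least $d+1$, and let $M_F$ be its
principal submatrix on $V(F)$. The vectors in $\ker(M)$ vanishing on all
$k_j$ form a space of dimension at least $3$, and restrict to vectors in
$\ker(M_F)$. By interlacing, $M_F$ is good. By (P1), it has corank $3$,
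so these restrictions fill $\ker(M_F)$. Row $k_j$ of $M$ now shows that,
in the nullspace representation defined by $M_F$, the vectors indexed by
$N_j$ have a linear dependence with positive coefficients.

Scale these vectors to the vertices of a polytope, as in (P1). Let its
two quadrilateral facets lie in the planes $w\T x=1$ and $w'{}\T x=1$.
The function $h(x)=1-\frac12(w+w')\T x$ is positive on the polytope,
since these facets are disjoint. The projective map $x\mapsto x/h(x)$ is
another positive scaling, and moves the two facets to the planes
$\frac12(w-w')\T x=\pm1$. So we may write the vertices as $(a_j,1)$ and
$(b_j,-1)$, with $a_j,b_j\in\R^2$.

Put $\alpha_j=a_{j+1}-a_j$ and $\beta_j=b_{j+1}-b_j$. The section of the
polytope at height $0$ is a convex octagon, with one side in each
triangular facet. In cyclic order, its sides are the halves of
$\beta_1,\alpha_1,\beta_2,\alpha_2,\dots,\beta_4,\alpha_4$.

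The positive dependence on $N_j$ $(j\le4)$ gives a point $p_j$ inside the
segment $a_{j-1}a_j$ such that $-p_j$ is inside the segment $b_jb_{j+1}$.
So $p_{j+1}-p_j$ is a positive combination of $\alpha_{j-1}$ and
$\alpha_j$, and its negative is a positive combination of $\beta_j$ and
$\beta_{j+1}$. Thus the four consecutive sides
$\alpha_{j-1},\beta_j,\alpha_j,\beta_{j+1}$ have a positive dependence.
The three exterior angles between them therefore add up to at least
$\pi$. Taking $j=1$ and $j=3$, we find six of the eight exterior angles
with sum at least $2\pi$. This contradiction proves Claim \ref{CL:UPPER}.

\medskip

To construct the matrix, we now let $a_j,b_j$ denote points of $\R^3$.
Start from the cube with
\[
a_1=(1,1,1),\quad a_2=(1,-1,1),\quad a_3=(-1,-1,1),\quad a_4=(-1,1,1)
\]
and $b_j=a_j-(0,0,2)$. Then $a_{j-1}+b_{j+1}=0$. Translate $a_1$ and
$b_3$ by $(\eps,-\eps,0)$, with small $\eps>0$. The top and bottom facets
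stay flat, and the four other facets fold along the diagonals
$a_jb_{j+1}$. So the convex hull has skeleton $F$. Next, for $j=3,4,1$ in
this order, replace $b_{j+1}$ by
\[
-a_{j-1}-\delta(a_j+b_j).
\]
These moves are horizontal, so the skeleton is still $F$ if $\delta>0$ is
small enough compared to $\eps$.

For $j=1,3,4$, we now have a dependence $c_j\in\R^{V(F)}$ among the
vertices that is positive on $N_j$ and zero elsewhere. For $j=2$, the
four points of $N_2$ have a dependence $c_2$, unique up to scaling. As
$\eps,\delta\to0$, we may arrange that $c_j\to e_{a_{j-1}}+e_{b_{j+1}}$
for all $j\le4$. For $j\ge5$, let $c_j$ be the orthogonal projection of
$\one$ to the space of dependences; then $c_j\to\one$. Let $C$ have
columns $c_1,\dots,c_{d-2}$, let $B$ be the matrix given by (P2), and let
$B^+$ be its pseudoinverse. The columns of $C$ lie in the range of $B$.
Hence
\[
M'=\begin{pmatrix}B&-C\\-C\T&C\T B^+C\end{pmatrix}
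\]
is congruent to the direct sum of $B$ and a zero matrix. So $M'$ has one
negative eigenvalue and corank $d+1$.

In the limit, $B$ tends to $B_0=\frac12(I-A)$, where $A$ is the adjacency
matrix of the cube. This matrix also has corank $3$, so $B^+\to B_0^+$.
We have $B_0\one=-\one$, and $B_0(c-\frac12\one)=c$ if $c$ is the
incidence vector of two opposite vertices. So the off-diagonal entries of
$C\T B^+C$ tend to $-1$, $-2$ or $-8$. For small $\eps$ and $\delta$, the
matrix $M'$ is therefore a $G_d$-matrix that is negative on all edges,
except possibly on $k_2a_2$ and $k_2b_2$, where its entries tend to $0$.
Its entry on $a_2b_2$ tends to $-\frac12$.

Put $z=e_{k_2}-e_{a_2}-e_{b_2}$ and $M=M'+\frac14zz\T$. Then $M$ is
well-signed and has at most one negative eigenvalue. Its nullspace
contains $\ker(M')\cap z^\perp$, which has dimension at least $d$. So $M$
is good. By Claim \ref{CL:UPPER}, it has corank exactly $d$, and
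$\ker(M)\subseteq z^\perp$. This means that $u_{k_2}=u_{a_2}+u_{b_2}$.
\end{proof}

By Theorem \ref{THM:MAIN}, $\sigma(G_d)>d$. For the same reason, a
counterexample for $d=5$ would have to satisfy $\kappa(G)=5<\sigma(G)$.

\subsection{Algorithm}\label{SEC:ALG}

The last result turns Colin de Verdi\`ere's proof of minor-monotonicity
\cite{CdV} into an algorithm. The point is that one application of the
Implicit Function Theorem, with a bounded number of variables, is enough.
Running time is measured in bit operations, and the entries of the output
are real algebraic numbers.

\begin{theorem}\label{THM:ALG}
For every fixed $d\ge2$ there is a polynomial time algorithm that, given
a connected graph $G$, either reports that $\mu(G)<d$ or finds a good
$G$-matrix with corank $d$.
\end{theorem}

\begin{proof}
There are finitely many minor-minimal graphs $H$ with $\mu(H)\ge d$
\cite{RS20}. They are connected and have $\mu(H)=d$ \cite{HLS}. In
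polynomial time we find one of them as a minor of $G$, or learn that
there is none \cite{RS13}. In the first case, enlarge the branch sets to
a partition of $V$ into connected sets $V_h$ $(h\in V(H))$.

Choose a node in each $V_h$, and an edge between $V_h$ and $V_{h'}$ for
each edge $hh'$ of $H$. For an $H$-matrix $P$, let $\widehat P$ be the
$G$-matrix that has the entries of $P$ in the chosen positions and zeros
elsewhere. Let $L$ be the Laplacian of the union of the graphs $G[V_h]$,
and let $A$ be the adjacency matrix of $G$. Put
\[
Y=\widehat P-tA,\qquad M(P,t)=Y+t^{-1}L .
\]
This matrix is well-signed if $P$ is well-signed and $t>0$. We show that
it is good with corank $d$ for some such $P$ and $t$.

Let the columns of $B$ be the incidence vectors of the sets $V_h$, and
let $C$ complete $B$ to a nonsingular square matrix. Then $LB=0$, and
$C\T LC$ is positive definite. For bounded $P$ and small $t>0$, the
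matrix $M(P,t)$ is congruent to the direct sum of a positive definite
matrix and the Schur complement
\[
\Phi(P,t)=B\T YB-t\,B\T YC\,(C\T LC+t\,C\T YC)^{-1}C\T YB .
\]
The function $\Phi$ is smooth near $t=0$, and $\Phi(P,0)=P$. Let $P_0$ be
a good $H$-matrix with corank $d$ and the Strong Arnold Property. This
property says that the space of $H$-matrices meets the manifold of
symmetric matrices with the inertia of $P_0$ transversally at $P_0$. So
for every small $t>0$ there is an $H$-matrix $P$ near $P_0$ for which
$\Phi(P,t)$ has the inertia of $P_0$. Then $M(P,t)$ is as required.

It remains to find such a pair $(P,t)$. By Descartes' rule of signs, the
inertia of $tM(P,t)$ is determined by the signs of the coefficients of
its characteristic polynomial. These coefficients are integer polynomials
in $P$ and $t$, of degree at most $2|V|$ and of polynomial size, and they
can be computed by interpolation. The number of variables is
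$|V(H)|+|E(H)|+1$, which is bounded in terms of $d$. For a bounded number
of variables, a point in each realizable sign condition of a family of
polynomials can be found in polynomial time \cite{BPR}. We apply this to
the coefficients together with $t$ and the entries of $P$.
\end{proof}

For $d\le5$ the graphs $H$ are known explicitly. For $d=4$ they are $K_5$
and $K_{3,3}$, and for $d=5$ they form the Petersen family
\cite{CdV,RST,LS1}. We obtain the following for $d=3$ and $d=4$.

\begin{alg}~

{\it Input:} A $d$-connected graph $G$.

{\it Output:} Either a good $G$-matrix with corank $d+1$, or a good
$G$-matrix with corank $k=\kappa(G)\le d$ whose normalized nullspace
representation embeds $\Delta_k(G)$, and hence $G$, in $\Sp^{k-1}$,
linklessly mod $2$.
\end{alg}

Run the algorithm of Theorem \ref{THM:ALG} for corank $d+1$. If it
reports that $\mu(G)\le d$, determine $k=\mu(G)$ by testing minors, and
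run it for corank $k$. Here $k\ge3$, as $G$ is $3$-connected. By
\eqref{EQ:SMALL} we have $\sigma(G)\le k$, so Theorem \ref{THM:MAIN}
shows that the output is correct. A basis of the nullspace is found by
linear algebra.

\begin{remark}
For $d=3$ this is the polynomial time alternative asked for in
\cite{LS3}. It is obtained by a different method: we rely on the
forbidden minors, and do not extend the technique of shifting the origin
used there.
\end{remark}

\end{document}
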